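\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Prescribing the endomorphisms of a group \\ that extend to an overgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every monoid of endomorphisms of a group $G$ that contains the inner automorphisms and the trivial map is exactly the set of endomorphisms that extend to some overgroup $H$. For the smallest such monoid this is a theorem of Fournier-Facio, and in that case we determine all possible infinite cardinalities of $H$. We also embed $G$ malnormally into a simple, complete co-Hopfian group of any infinite cardinality greater than $|G|$. Under the generalised continuum hypothesis, we characterise the groups for which $|G|$ itself can be attained.
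\end{abstract}

\section{Introduction}

Given groups $G \leq H$, we say that an endomorphism of $G$ \emph{extends} to $H$ if it is the restriction of an endomorphism of $H$. Schupp \cite{schupp} showed that only inner automorphisms extend to automorphisms of all overgroups, and Bergman \cite[Question 5]{bergman} asked for the analogous statement about endomorphisms. This was settled by Fournier-Facio \cite{ff}: every group $G$ has an overgroup $H$ to which only the inner automorphisms and the trivial endomorphism extend. His group $H$ contains $G$ malnormally, and is simple, \emph{complete} (centreless, with only inner automorphisms) and \emph{co-Hopfian} (not isomorphic to a proper subgroup). It is finitely generated when $G$ is countable. Otherwise $|H|$ is greater than $|G|$, and is the successor of a regular cardinal.

Whatever $H$ is, the endomorphisms of $G$ that extend to it form a monoid containing the inner automorphisms and the trivial endomorphism. Call such a submonoid of $\operatorname{End}(G)$ \emph{admissible}. The result of \cite{ff} realises the smallest admissible monoid. In this note we realise all of them, with control on the size of $H$.

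For an infinite cardinal $\lambda$, a group is \emph{$\lambda$-universal} if it contains a copy of every group of cardinality at most $\lambda$. Such a group has cardinality at least $\lambda$, and also at least $2^{\aleph_0}$, because there are $2^{\aleph_0}$ finitely generated groups \cite{neumann}.

\begin{thmA}
\label{main}
Let $G$ be a group and let $\M \subset \operatorname{End}(G)$ be admissible. Let $\lambda \geq |G|, |\M|$ be an infinite cardinal such that $G$ is not $\lambda$-universal (this is automatic if $\lambda > |G|$ or $\lambda = \aleph_0$). Then $G$ embeds malnormally into a group $H$ of cardinality $\lambda$ such that
\[ \{ \alpha \in \operatorname{End}(G) : \alpha \text{ extends to } H \} = \M. \]
If every non-trivial element of $\M$ is injective, then $H$ can be taken simple. Separately, if $\lambda = \aleph_0$, then $H$ can be taken finitely generated.
\end{thmA}

The injectivity hypothesis is clearly necessary for $H$ to be simple. For the smallest admissible monoid, the hypothesis on $\lambda$ is necessary too.

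\begin{corA}
\label{inner}
For a group $G$ and an infinite cardinal $\lambda \geq |G|$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is not $\lambda$-universal.
\item There is a group $H \geq G$ of cardinality $\lambda$ to which only the inner automorphisms and the trivial endomorphism of $G$ extend.
\item There is a simple and complete group as in (ii), in which $G$ is malnormal.
\end{enumerate}
\end{corA}

We also sharpen the embedding theorem of \cite{ff}.

\begin{thmA}
\label{cohopf}
Let $G$ be a group and let $\lambda \geq |G|$ be an infinite cardinal. In each of the following cases, $G$ embeds malnormally into a simple, complete co-Hopfian group of cardinality exactly $\lambda$.
\begin{enumerate}[(1)]
\item $\lambda > |G|$, or some group of cardinality less than $\lambda$ does not embed into $G$.
\item $G$ embeds into some co-Hopfian group of cardinality at most $\lambda$.
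\item There is no $\lambda$-universal group of cardinality $\lambda$.
\item $2^{<\lambda} = \lambda$, and $G$ is not $\lambda$-universal.
\end{enumerate}
\end{thmA}

A $\lambda$-universal group lies in no co-Hopfian group of cardinality $\lambda$ \cite[Remark 3.6]{ff}. So under the generalised continuum hypothesis, \emph{an infinite group $G$ embeds into a co-Hopfian group of the same cardinality if and only if it is not $|G|$-universal}. No extra axiom is needed when $|G|$ is a strong limit cardinal, or when $|G| = \aleph_1$: in the latter case (4) applies if $2^{\aleph_0} = \aleph_1$, and (3) applies otherwise.

All three results rest on a single construction. A family $(G_i)_{i \in I}$ of subgroups of $H$ is \emph{malnormal} if $G_i \cap hG_jh^{-1} \neq \{1\}$ implies $i = j$ and $h \in G_i$. We write $\ad_h(x) = hxh^{-1}$.

\begin{thmA}
\label{embedding}
Let $M$ be a monoid acting by endomorphisms on each group in a non-empty family $(G_i)_{i \in I}$, and let $\lambda$ be an infinite cardinal with $|M|, |I|, |G_i| \leq \lambda$. There is a group $H$ of cardinality $\lambda$, containing the $G_i$ as a malnormal family of proper subgroups, and an action $m \mapsto \widehat{m}$ of $M$ on $H$ extending the given ones, with the following properties.
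\begin{enumerate}[(1)]
\item Every endomorphism of $H$ either has image in a conjugate of some $G_i$, or equals $\ad_h \circ \, \widehat{m}$ for unique $h \in H$ and $m \in M$.
\item If $g \in G_i$ is fixed by $M$ and $g^2 \neq 1$, then $g$ normally generates $H$.
\item If $M$ is left-cancellative and acts by injective maps on each $G_i$, then $H$ is simple.
\end{enumerate}
If $\lambda = \aleph_0$, there is also a finitely generated group with all these properties except (3).
\end{thmA}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{inner} assuming Theorem \ref{embedding}]
Choose a group $K$ with $|K| \leq \lambda$ that does not embed into $G$, and set $L = K * \Z$. Let $M \subset \M$ be a submonoid such that every non-trivial element of $\M$ is an element of $M$ followed by an inner automorphism. Let $M$ act trivially on $L$, and apply Theorem \ref{embedding} to the family $(G, L)$. Every element of $\M$ extends to $H$.

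Conversely, let $\alpha$ be a non-trivial endomorphism of $G$ with an extension $\beta$. Every non-trivial normal subgroup of $L$ contains an element of infinite order, so $\beta$ is injective on $L$ by (2). Hence $\beta(H)$ is not conjugate into $G$. It is not conjugate into $L$ either, since it meets $G$ non-trivially. By (1), $\beta = \ad_h \circ \, \widehat{m}$. Now $\{1\} \neq \alpha(G) \subset G \cap hGh^{-1}$, so $h \in G$ and $\alpha \in \M$. Taking $M = \M$ gives Theorem \ref{main}, apart from the claim on simplicity. For that claim, take $M$ to consist of the injective elements of $\M$. This monoid is left-cancellative, so (3) applies.

For the smallest admissible monoid we may take $M$ trivial. Then $H$ is simple by (3) and complete by (1), which proves (i) $\Rightarrow$ (iii) in Corollary \ref{inner}. The implication (iii) $\Rightarrow$ (ii) is trivial. For (ii) $\Rightarrow$ (i) we argue as in \cite[Remark 2.2]{ff}. If $G$ is $\lambda$-universal and $G \leq H$ with $|H| = \lambda$, then $H \times \Z$ embeds into $G$. This gives an injective endomorphism of $H$ onto a proper subgroup of $G$, whose restriction to $G$ is neither trivial nor inner.
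\end{proof}

The proof of Theorem \ref{embedding} uses only classical small cancellation over free products and the existence of rigid directed graphs. In particular it avoids the embedding theorem of Obraztsov \cite{obraztsov} and the J\'onsson groups of Corson \cite{corson}, on which \cite{ff} relies.

Several of the ideas have precedents. The use of small cancellation to build complete or simple overgroups goes back to Miller and Schupp \cite{miller:schupp, schupp:simple, schupp}. Adding a second group that does not embed into $G$ is a device from \cite{ff}, where the idea for the countable case is credited to Minasyan. On the side of automorphisms, Dugas and G\"obel \cite{dugas:gobel} generalised Schupp's theorem to prescribed outer automorphism groups, and every group is the outer automorphism group of a simple group \cite{dgg}. Prze\'zdziecki \cite{prz} built groups from graphs so that all non-trivial homomorphisms come from maps of graphs, up to conjugation. Closest to our method, Genevois and Paolini \cite{gp} recently did this by small cancellation over free products. What Theorem \ref{embedding} adds to these two constructions is that $H$ contains arbitrary given groups, compatibly with a given action, and that it can be made simple.

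\section{The relators}

Let $F$ be a free product of groups $B_j$. A \emph{letter} is a non-trivial element of a factor. We identify $v \in F$ with its normal form, and write $|v|$ for its number of letters. We call $v$ \emph{cyclically reduced} if its first and last letters lie in different factors. Given a set $R$ of cyclically reduced words, a \emph{relator word} is a cyclic permutation of $r^{\pm 1}$ for some $r \in R$.

The symmetrisation $R^*$ consists of the relator words, and of their conjugates obtained by splitting one letter between the two ends. A \emph{piece} is a common initial segment of two distinct elements of $R^*$, where the last letter may again be split. The condition $C'(\mu)$ asks that every $r \in R^*$ have length greater than $1/\mu$, and that its pieces have length less than $\mu|r|$.

\begin{theorem}[{\cite[Theorem V.9.3]{ls}}]
\label{greendlinger}
Suppose that $R^*$ satisfies $C'(\mu)$ with $\mu \leq 1/6$. Then every non-trivial element of the normal closure of $R$ contains a subword $s$ of some $r \in R^*$ with $|s| > (1 - 3\mu)|r|$.
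\end{theorem}

All our relators follow one pattern. Let
\[ \mathbf{e} = (e_1, \ldots, e_\ell) = (2,1,\ 2,1,1,\ 2,1,1,1,\ \ldots,\ 2, \underbrace{1, \ldots, 1}_{1000}). \]
Its length $\ell = 501500$ is even and not divisible by $3$. The sequence $\mathbf{e}$ is not fixed by any non-trivial cyclic shift, and is not a cyclic shift of its reverse. Set $N = 2\ell$ and $\sigma = e_1 + \cdots + e_\ell < N$, and define
\[ w(a, b; z) = a z^{e_1} \, b z^{e_2} \, a z^{e_3} \, b z^{e_4} \cdots a z^{e_{\ell - 1}} \, b z^{e_\ell}. \]

\begin{definition}
\label{standard}
Suppose that some factors of $F$ are declared \emph{marked}, and that each of these is cyclic of prime order greater than $N$, with a chosen \emph{marked generator}. A set $R \subset F$ is \emph{standard} if its elements have the form $w(a, b; z)\,t$, where:
\begin{enumerate}[(a)]
\item $z$ is a marked generator, and $a, b$ are letters of one unmarked factor with $ab \neq 1$;
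\item $t = 1$, or $t = z$, or $t$ is a letter of a factor containing neither $a$ nor $z$;
\item each triple $(a, b, z)$ is used by at most one element of $R$.
\end{enumerate}
\end{definition}

For the rest of this section $R$ is standard, and $Q$ is the quotient of $F$ by its normal closure. The elements of $R$ are cyclically reduced, of length $N$ or $N + 1$.

\begin{lemma}
\label{words}
The following hold.
\begin{enumerate}[(1)]
\item In a relator word, two letters at distance two are never inverse to each other.
\item A word of length $13000$ occurs in at most one position in the cyclic words $r^{\pm 1}$, $r \in R$.
\item Every $v \in F \setminus \{1\}$ that is trivial in $Q$ contains a subword of a relator word, of length at least $0.9N$. In particular, the factors embed into $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two such letters are $a$ and $b$, or both belong to $\{z, z^2\}$ (recall that $e_\ell = 1$), or are the inverses of such a pair, or lie in different factors.

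(2) Call the first $N - 1$ letters of $w(a,b;z)t$ its \emph{body}, and the remaining one or two letters its \emph{tail}. Consider two occurrences of a word of length $13000$, and discard the letters that lie in a tail in either occurrence. At most three intervals remain. One of them has more than $4004$ letters, and is a common subword of two bodies or their inverses.

This subword alternates between an unmarked and a marked factor, so it determines $z$. It determines the sign, since $\{z, z^2\}$ and $\{z^{-1}, z^{-2}\}$ are disjoint. Its exponents give at least $2002$ consecutive entries of $\mathbf{e}$, which include a block $2, 1, \ldots, 1, 2$. Each such block appears only once in $\mathbf{e}$, so the position is determined. Hence so are $a$ and $b$, and we conclude by Definition \ref{standard}(c).

(3) By (2), pieces have length at most $13002 < N/60$, so $C'(1/60)$ holds. Apply Theorem \ref{greendlinger}, and discard the first and last letters of $s$.
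\end{proof}

If $v \in F$ contains a subword of a relator word of length at least $0.6N$, then replacing it by the inverse of its complement gives a shorter element with the same image in $Q$. We refer to this as \emph{shortening} $v$.

\begin{lemma}
\label{quotient}
The following hold.
\begin{enumerate}[(1)]
\item For $c \in Q$ and factors $B_i, B_j$, either $c \in B_iB_j$, or the natural map $B_i * cB_jc^{-1} \to Q$ is injective.
\item The factors form a malnormal family in $Q$.
\item Every element of finite order in $Q$ is conjugate into a factor.
\item A cyclically reduced word of length $N$ that is trivial in $Q$ is a relator word.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u \in F$ be shortest among the elements mapping into $B_icB_j$, and assume $u \neq 1$. Then $u$ neither starts in $B_i$ nor ends in $B_j$. If the natural map is not injective, there are letters $a_n \in B_i$ and $b_n \in B_j$ such that
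\[ a_1 \, u b_1 u^{-1} \, a_2 \, u b_2 u^{-1} \cdots a_k \, u b_k u^{-1} \]
is trivial in $Q$. This word is in normal form; let $s$ be a subword given by Lemma \ref{words}(3). Apart from the initial letter $a_1$, each $a_n$ and each $b_n$ stands between two mutually inverse letters. By Lemma \ref{words}(1), none of them is an interior letter of $s$. So the interior of $s$ is a subword of $u^{\pm 1}$, and $u$ can be shortened, a contradiction.

(2) If $B_i \cap cB_jc^{-1} \neq \{1\}$, then $c \in B_iB_j$ by (1), so $B_i \cap B_j \neq \{1\}$ in $Q$. Lemma \ref{words}(3) gives $i = j$, and so $c \in B_i$.

(3) Suppose that $g$ has finite order and is not conjugate into a factor. Let $v \in F$ be shortest among the elements mapping to a conjugate of $g$. Then $v$ is cyclically reduced, and some power of $v$ contains a subword $s$ as in Lemma \ref{words}(3). If $|v| \geq 0.6N$, then a cyclic permutation of $v$ can be shortened. If $|v| < 0.6N$, then the first $13000$ letters of $s$ reappear in $s$ exactly $|v|$ places later, contradicting Lemma \ref{words}(2).

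(4) Write the word as $v_1 s v_2$, where $|s| \geq 0.9N$ and $ss'$ is a relator word. Then $v_1 s'^{-1} v_2$ is trivial in $Q$ and has length at most $0.2N + 1$, so it is trivial in $F$. Thus the cyclic permutation $s v_2 v_1$ equals $ss'$.
\end{proof}

\section{The construction}

We now prove Theorem \ref{embedding}. The rigidity comes from the following classical result.

\begin{theorem}[Vop\v{e}nka--Pultr--Hedrl\'in \cite{vph}]
\label{rigid}
On every set $S$ there is a relation $E \subset S \times S$ such that the identity is the only map $f \colon S \to S$ with $(f(a), f(b)) \in E$ for all $(a, b) \in E$.
\end{theorem}

Let $C$ be the free product of $\lambda$ copies of $\Z/3$ if $\lambda$ is uncountable, and of two copies if $\lambda = \aleph_0$. The group $A = C \times C$ has trivial centre, it has cardinality $\lambda$, and it contains $\lambda$ elements of infinite order. Its non-trivial torsion elements have order $3$. Let $S$ be the generating set of $A$ consisting of one generator from each copy of $\Z/3$, and let $E$ be given by Theorem \ref{rigid}. Since $|S| \geq 2$, the relation $E$ contains no pair $(a, a)$, and every element of $S$ appears in some pair of $E$. Fix $s_0 \in S$, and primes $N < p_0 < p_1 < \cdots$.

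We build groups $H_0 \leq H_1 \leq \cdots$ with compatible actions of $M$. Each $H_n$ is a quotient of a free product $F_n$ on which $M$ acts.
\begin{itemize}
\item $F_0$ is the free product of $A$, the groups $G_i$, and marked factors $\langle z_k \rangle$ of order $p_0$, one for each $k \in M$. An element $m \in M$ fixes $A$ pointwise, acts as given on each $G_i$, and sends $z_k$ to $z_{mk}$.
\item For $n \geq 1$, $F_n = H_{n-1} * \langle y_n \rangle$, where $\langle y_n \rangle$ is marked, has order $p_n$, and is fixed pointwise by $M$.
\end{itemize}
Call an element $h$ \emph{persistent} if $m(h)^2 \neq 1$ for all $m \in M$. The set of persistent elements is $M$-invariant, and contains $A \setminus \{1\}$. Let $X \subset F_0$ consist of the $z_k$ and the non-trivial elements of the $G_i$, and choose distinct elements $h_x \in A$ of infinite order, for $x \in X$. We define $H_n$ by imposing the following relators on $F_n$, where $z$ ranges over the marked generators of $F_n$.
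\begin{enumerate}[(R1)]
\item $w(a, b; z)$, for $(a, b) \in E$.
\item $w(h, h; z)$, for every persistent letter $h$ of an unmarked factor.
\item Only for $n = 0$: $w(h_x, s_0; z_k) \, k(x)$, for $x \in X$ and $k \in M$.
\end{enumerate}
The three types are distinguished by the first two arguments of $w$. These are distinct elements of order $3$ in (R1), they are equal in (R2), and they have different orders in (R3). It follows that the set of relators is standard, so $H_{n-1}$ embeds into $H_n$. Each $m \in M$ sends relators to relators, so the action descends to $H_n$.

From now on, $H$ denotes either $H_\infty = \bigcup_n H_n$ or $H_0$; in the second case all mentions of the $y_n$ are to be ignored. In both cases $|H| = \lambda$. By (R3) with $k$ the identity $1 \in M$,
\begin{equation}
\label{gen}
H = \langle A, z_1, y_1, y_2, \ldots \rangle.
\end{equation}
In particular, $H_0$ is finitely generated when $\lambda = \aleph_0$.

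Call the subgroups $A$, $G_i$, $\langle z_k \rangle$, $\langle y_n \rangle$ the \emph{atoms} of $H$. By Lemma \ref{quotient} and induction on $n$, the atoms form a malnormal family in $H$, and every torsion element of $H$ is conjugate into an atom.

\begin{lemma}
\label{normal}
Every marked generator normally generates $H$. So does every element $h$ for which a relator of type (R2) is imposed, and in particular every non-trivial element of $A$.
\end{lemma}

\begin{proof}
If $h$ is killed, then $w(h, h; z)$ becomes $z^\sigma$. Since $\sigma$ is prime to the order of $z$, this kills $z$. If a marked generator $z$ is killed, then $w(s, s; z)$ becomes $s^\ell$ for each $s \in S$. Since $3 \nmid \ell$, this kills $A$. By the first step, killing $A$ kills all marked generators, and we conclude by \eqref{gen}.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}
\label{key}
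Let $\varphi \colon A \to H$ be an injective homomorphism, and let $x \in H$ have odd prime order. Suppose that $w(\varphi(a), \varphi(b); x) = 1$ for all $(a, b) \in E$. Then one of the following holds.
\begin{enumerate}[(a)]
\item A single conjugate of an atom contains both $\varphi(A)$ and $x$.
\item There is $c \in H$ such that $\ad_c \circ \, \varphi$ is the inclusion of $A$, and $cxc^{-1}$ is a marked generator.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a group has a malnormal family of subgroups, and that every torsion element is conjugate into a member. Then every copy of $A = C \times C$ in it is conjugate into a member. Indeed, an element of order $3$ in the first copy of $C$ lies in a conjugate $P$ of a member. By malnormality, $P$ contains the centraliser of each of its non-trivial elements. So it contains the second copy of $C$, and then the first.

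Applying this to the atoms, we see that $\langle \varphi(A), x \rangle$ lies in some $H_n$. Conjugating, we may assume that $n$ is as small as possible. Now apply the observation to the factors of $F_n$. It gives $H_n$-conjugates $P \supset \varphi(A)$ and $P' \ni x$ of such factors. Suppose that $P = P'$. If $n = 0$, then (a) holds. If $n \geq 1$, then $P$ is not cyclic, so it is conjugate to $H_{n-1}$, against the minimality of $n$.

So assume that $P \neq P'$. The relations in the statement show that $P * P' \to H_n$ is not injective. By Lemma \ref{quotient}(1), after a further conjugation, $P$ and $P'$ are two distinct factors of $F_n$. Fix $(a, b) \in E$. Then $v = w(\varphi(a), \varphi(b); x)$ is a cyclically reduced word of length $N$ in $F_n$. By Lemma \ref{quotient}(4), it is a cyclic permutation of $r^{\varepsilon}$, for some relator $r = w(a', b'; z)t$ and some sign $\varepsilon$. As $P$ is not cyclic, $P' = \langle z \rangle$ and $\{ \varphi(a), \varphi(b) \} = \{ a'^{\varepsilon}, b'^{\varepsilon} \}$. Hence $a'$ and $b'$ are distinct elements of order $3$. So $r$ has type (R1), that is, $(a', b') \in E$ and $t = 1$.

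Comparing marked letters gives $\{x, x^2\} = \{z^{\varepsilon}, z^{2\varepsilon}\}$. Since $z^3 \neq 1$, this forces $x = z^{\varepsilon}$. If $\varepsilon = -1$, then $\mathbf{e}$ would be a cyclic shift of its reverse. So $\varepsilon = 1$ and $x = z$. Since no non-trivial shift fixes $\mathbf{e}$, we get $v = r$, and therefore $(\varphi(a), \varphi(b)) \in E$.

This holds for every pair in $E$, and every element of $S$ appears in such a pair. So $\varphi$ maps $S$ to itself and preserves $E$. By the choice of $E$, it is the identity on $S$, and (b) holds.
\end{proof}

\begin{lemma}
\label{injective}
If $M$ is left-cancellative and acts by injective maps on each $G_i$, then it acts by injective maps on each $H_n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. Each $m \in M$ is injective on every factor of $F_n$, and sends distinct factors into distinct factors; for $n = 0$ the latter uses left cancellation. So $m$ acts on normal forms letter by letter, and is injective on letters.

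Suppose that some $v \in F_n$ is non-trivial in $H_n$ while $m(v)$ is trivial in $H_n$, and choose $v$ shortest. By Lemma \ref{words}(3), $m(v)$ shares a subword of length at least $0.9N$ with a cyclic permutation of $r^{\pm 1}$, for some relator $r$. We claim that $r = m(r')$ for a relator $r'$. The marked generator of $r$ has the form $m(z')$ with $z'$ a marked generator, because one of its powers is a letter of $m(v)$. If $r$ has type (R1), take the relator with the same pair $(a, b)$ and generator $z'$. If $r$ has type (R3), take the relator with the same $x$ and generator $z'$. If $r = w(h, h; m(z'))$ has type (R2), then $h^{\pm 1}$ is a letter of $m(v)$, so $h = m(h')$ for a letter $h'$ of an unmarked factor. Now $h'^2 \neq 1$, so $h'$ is persistent by injectivity, and we take $r' = w(h', h'; z')$.

Since $m$ is injective on letters, $v$ contains the corresponding subword of a cyclic permutation of $r'^{\pm 1}$. So $v$ can be shortened, a contradiction.
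\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
The $G_i$ are atoms, so they form a malnormal family of proper subgroups. Property (2) follows from Lemma \ref{normal}.

For (1), let $\beta$ be a non-trivial endomorphism of $H$. By Lemma \ref{normal}, $\beta$ is injective on $A$, and preserves the order of each marked generator $z$. By (R1), Lemma \ref{key} applies to $\beta|_A$ and $\beta(z)$.

Suppose that (a) holds for some $z$, and let $P$ be the conjugate of an atom that it provides. Then $P$ is non-abelian and contains an element of prime order greater than $3$, so it is conjugate to some $G_i$. By malnormality, $\beta(A)$ is not conjugate to $A$, and $P$ is the only conjugate of an atom containing it. So (a) holds for every marked generator, with the same $P$. By \eqref{gen}, $\beta(H) \subset P$.

Otherwise (b) holds for every $z$. Composing with an inner automorphism, we may assume that $\beta$ is the identity on $A$. The centraliser of $A$ in $H$ is trivial, because $A$ is malnormal and centreless. So the element $c$ in (b) is always trivial, and $\beta$ sends marked generators to marked generators. Comparing orders, $\beta(y_n) = y_n$ for all $n$, and $\beta(z_1) = z_m$ for some $m \in M$. By \eqref{gen}, $\beta = \widehat{m}$. For uniqueness, the restriction of $\ad_h \circ \, \widehat{m}$ to $A$ determines $h$, and then the image of $z_1$ determines $m$.

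So far this applies to both $H_0$ and $H_\infty$, and the former gives the last sentence of the theorem. It remains to prove (3) for $H_\infty$. Let $1 \neq h \in H_{n-1}$, and set $h' = h y_n h y_n^{-1}$, which lies in the normal closure of $h$. The word $h'^2$ has length $8$ in $F_n$, so it is non-trivial in $H_n$. By Lemma \ref{injective}, $h'$ is persistent, so $w(h', h'; y_{n+1})$ is a relator. By Lemma \ref{normal}, $h'$ normally generates $H_\infty$, and hence so does $h$.
\end{proof}

\begin{remark}
If $\lambda > |G_i|$ for all $i$, then no $G_i$ contains a copy of $A$. The non-trivial endomorphisms of $H$ then form a monoid isomorphic to $H \rtimes M$. For instance, every left-cancellative monoid is the monoid of non-trivial endomorphisms, modulo conjugation, of a simple group containing any given group.
\end{remark}

\section{The co-Hopfian case}

When $M$ is trivial, the group $H$ of Theorem \ref{embedding} is simple and complete, and it is co-Hopfian provided that it embeds into none of the $G_i$. So Theorem \ref{cohopf} is a matter of choosing the family, and only its last case needs work.

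The next proposition uses a tree of partial embeddings, an idea that goes back to Kurepa \cite{kurepa}; see \cite{ks} for related results on graphs without large cliques. We need two standard facts.
\begin{itemize}
\item The symmetric group on a set of infinite cardinality $\mu$ is not the union of a chain of at most $\mu$ proper subgroups \cite[Theorem 1.1]{mn}.
\item A locally finite group acting on a tree without inversions either fixes a vertex, or is the union of the stabilisers of the edges of a ray \cite[\S I.6.5]{serre}.
\end{itemize}

\begin{proposition}
\label{tree}
Let $\lambda = 2^{<\lambda}$ be uncountable, and let $W$ be an elementary abelian $2$-group of cardinality $\lambda$. If $|G| \leq \lambda$ and $G$ is not $\lambda$-universal, then there is a group $D$ with $|D| \leq \lambda$ such that $D$ does not embed into $G$, and $W$ does not embed into $D$.
\end{proposition}

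\begin{proof}
Let $\theta$ be the cofinality of $\lambda$, and let $K$ be a group with $|K| \leq \lambda$ that does not embed into $G$. Write $K$ and $G$ as unions of continuous chains $(K_\alpha)_{\alpha < \theta}$ and $(G_\alpha)_{\alpha < \theta}$ of subgroups of cardinality less than $\lambda$, with $K_0 = \{1\}$.

We first find a continuous chain $(U_\alpha)_{\alpha < \theta}$ of groups of cardinality less than $\lambda$, with $U_0 = \{1\}$ and union $U \supset K$, such that each $U_\alpha$ has at most $\lambda$ homomorphisms to $G$. If $\lambda$ is regular, then $\lambda^{<\lambda} = \lambda$, and we take $U_\alpha = K_\alpha$. If $\lambda$ is singular, then it is a strong limit by K\"onig's theorem. Given $U_\alpha \supset K_\alpha$, let $U_{\alpha+1}$ be a symmetric group containing $U_\alpha *_{K_\alpha} K_{\alpha+1}$, on a set of cardinality at least $\theta$ and less than $\lambda$. Take unions at limit ordinals. Every homomorphism $U_\alpha \to G$ has image in some $G_\gamma$: this follows from the first fact above if $\alpha$ is a successor, and then from the regularity of $\theta$ if $\alpha$ is a limit. As $\lambda$ is a strong limit, there are at most $\lambda$ such homomorphisms.

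Let $T$ be the tree whose level $T_\alpha$ is the set of embeddings $U_\alpha \to G$, ordered by extension. It has at most $\lambda$ nodes. It has no branch of length $\theta$, since $U$ does not embed into $G$. For $t \in T_\alpha$, let $V_t$ be a copy of $U_{\alpha+1}$. Let $D$ be the colimit of the $V_t$ along the inclusions $V_s \to V_t$, for $s < t$. Then $|D| \leq \lambda$, and the obvious map $D \to U$ shows that each $V_t$ embeds into $D$.

Suppose that $f \colon D \to G$ is an embedding. Let $t_0$ be the root of $T$, put $t_{\alpha+1} = f|_{V_{t_\alpha}}$, and take unions at limit ordinals. At each step $V_{t_\xi} \subset V_{t_\alpha}$ for all $\xi < \alpha$, so $t_{\alpha+1}$ extends $t_\alpha$. This defines a branch of length $\theta$, a contradiction.

It remains to rule out $W \leq D$. Let $D_\alpha$ be the colimit over the nodes of level less than $\alpha$. For $t \in T_\alpha$, let $C_t$ be the colimit over the nodes $s \geq t$. Both contain the copy $\bigcup_{s < t} V_s$ of $U_\alpha$, as one sees by mapping to $U$. Comparing presentations, $D$ is the fundamental group of a star of groups with centre $D_\alpha$, leaves $C_t$ for $t \in T_\alpha$, and edge groups $U_\alpha$. In particular, $D_\alpha$ and $C_t$ are subgroups of $D$. Likewise, $D_{\alpha+1}$ splits as a star with centre $D_\alpha$, leaves $V_t$ and edge groups $U_\alpha$. Since $|U_\alpha| + \aleph_0 < \lambda$, the second fact above shows that a copy of $W$ in any of these splittings fixes a vertex of the Bass--Serre tree. This vertex is unique, as $W$ is too large to fix an edge.

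Now suppose that $W \leq D$. We claim that $W$ is not conjugate into any $D_\alpha$. Otherwise take $\alpha$ minimal, and assume that $W \leq D_\alpha$; clearly $\alpha \neq 0$. If $\alpha = \xi + 1$, then $W$ is conjugate into $D_\xi$ or into some $V_t$. The first contradicts minimality, and the second contradicts $|V_t| < \lambda$. If $\alpha$ is a limit, then for each $\xi < \alpha$ the group $W$ fixes a vertex of leaf type in the splitting of $D$ at level $\xi$. So $W \cap D_\xi$ fixes an edge, and has cardinality at most $|U_\alpha|$. As $W$ is the union of these intersections, $|W| \leq |\alpha| \cdot |U_\alpha| < \lambda$, which is absurd.

Therefore, for each $\alpha < \theta$, there is a unique $t_\alpha \in T_\alpha$ such that $W$ is conjugate into $C_{t_\alpha}$. Since $C_t \subset C_s$ whenever $s < t$, uniqueness implies that the $t_\alpha$ form a branch of length $\theta$. This contradiction completes the proof.
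\end{proof}

\begin{proof}[Proof of Theorem \ref{cohopf}]
In each case we apply Theorem \ref{embedding}, with $M$ trivial, to a family containing $G$. We check that $H$ embeds into no member of the family.

(1) If $\lambda > |G|$, use $G$ alone. If $|K| < \lambda$ and $K$ does not embed into $G$, use $(G, K)$. Then $H$ is too large to embed into $K$, and it does not embed into $G$ because it contains $K$.

(2) Let $G$ embed into a co-Hopfian group $L$ with $|L| \leq \lambda$, and use $(G, L)$. As $L$ is a proper subgroup of $H$, the group $H$ does not embed into $L$, and so not into $G$ either.

(3) Set $G_0 = G$, and choose inductively a group $G_{n+1}$ of cardinality at most $\lambda$ that does not embed into $G_n$. Use $(G_n)_{n \geq 0}$. Then $H$ contains $G_{n+1}$, so it does not embed into $G_n$.

(4) If $\lambda = \aleph_0$, then (3) applies. Otherwise use $(G, D, W)$, with $D$ and $W$ as in Proposition \ref{tree}. Then $H$ does not embed into $G$ because it contains $D$, nor into $D$ because it contains $W$, nor into $W$ because it is not abelian.
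\end{proof}

\begin{remark}
Two points are left open. First, our simple groups $H_\infty$ are not finitely generated. For countable $G$ and the smallest admissible monoid, simplicity and finite generation are achieved together in \cite{ff}; we do not know whether this is possible for every countable admissible monoid whose non-trivial elements are injective. Second, suppose that $\lambda < 2^{<\lambda}$ and that there is a $\lambda$-universal group of cardinality $\lambda$. For such a cardinal, if one can exist, we do not know whether every other group of cardinality $\lambda$ that is not $\lambda$-universal lies in a co-Hopfian group of cardinality $\lambda$. Corollary \ref{inner} holds regardless.
\end{remark}

\end{document}
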